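\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\gx}{\mathsf{x}}
\newcommand{\gy}{\mathsf{y}}

\begin{document}

\title{Entropy of long hard rods at close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tilings of the lattice $\Z^d$ by straight rods of $k$ sites and their entropy per site $S_d(k)$ for large $k$. Dhar and Rajesh showed that $S_2(k)\sim k^{-2}\log k$ and conjectured the same law for all $d\geq 2$. We disprove the conjecture in every dimension $d\geq 4$, where $S_d(k)\geq c_d\,k^{-1-1/(d-2)}$. In the plane we find that the number of tilings per $k\times k$ block is $(1+o(1))\,k/\log\log k$, and that a typical tiling is orientationally ordered on all length scales $o(k\log\log k)$. The case $d=3$ remains open.

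The proofs treat a tiling as a gas of defects. In high dimensions the defects are interlinked loops of rods. In the plane, the tiling is cut along cracks into rigid pieces, and the pieces are weighted at constant pressure.

\medskip
\noindent\emph{Keywords}: hard rods; residual entropy; random tilings; gas of defects; tripod packing.

\medskip
\noindent\emph{Mathematics Subject Classification (2020)}: 82B20, 05B45, 05A16, 60C05.
\end{abstract}

\maketitle

\section{Introduction}

How much order can be produced by excluded volume alone is one of the oldest questions of statistical mechanics. A standard test case is the gas of hard rods on $\Z^d$, in which every particle occupies $k$ consecutive sites along a coordinate axis. The model has no energy scale, so its phases are decided entirely by counting.

Low and intermediate densities are fairly well understood. Dimers have no phase transition at finite fugacity \cite{HL72}. Long rods in the plane have a nematic phase, as proved by Disertori and Giuliani \cite{DG13}, and He \cite{He26} recently gave a quantitative bound on the aspect ratio needed. Ghosh and Dhar \cite{GD07} predicted a second transition, to a high-density phase without orientational order; see \cite{KRDS13,SDR22} for simulations and approximate theories. This phase has resisted rigorous analysis. It is listed as open in \cite[Section~1.3]{He26}, which points to the residual entropy at close packing as a possibly more accessible question.

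The residual entropy per site $S_d(k)$ is known exactly for planar dimers \cite{Kas61,TF61}, and numerically for short planar rods \cite{GDJ07,RSO23}. Gagunashvili and Priezzhev \cite{GP79} obtained $S_2(k)\leq k^{-2}\log(\gamma k)$ with an explicit constant $\gamma$. Dhar and Rajesh \cite{DR21} counted tilings of strips and concluded that $S_2(k)\sim k^{-2}\log k$. Guided by a series expansion, they conjectured that this law is super-universal:
\begin{equation}\label{eq:conj}
 \lim_{k\to\infty}\frac{k^2S_d(k)}{\log k}=1\qquad\text{for every } d\geq 2.
\end{equation}
The conjecture is the input from which the location of the second transition is predicted in all dimensions \cite{SDR22}.

Our results can be summarized as follows. (i) The conjecture \eqref{eq:conj} is false for every $d\geq4$. The entropy is larger by a power of $k$, and its exponent approaches that of the trivial upper bound as $d\to\infty$. (ii) In the plane, the growth constant $\exp(k^2S_2(k))$ is asymptotic to $k/\log\log k$. The earlier bounds left it undetermined by an unbounded factor. (iii) A typical planar tiling is built from bricks of size about $k\log\log k$ by $k$, and almost all rods in a window of side $o(k\log\log k)$ are parallel. We do not decide \eqref{eq:conj} for $d=3$, and we make no claim about order at infinite distance.

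The planar picture of clusters and cracks draws on the work of Jansen, K\"onig, Schmidt and Theil \cite{JKST21} on a chain of atoms at low temperature. They cut the chain at its cracks into nearly rigid clusters and pass to the constant-pressure ensemble. There each crack has an explicit entropic weight, the chain becomes a dilute gas of defects, and a renewal equation fixes the pressure. A strip tiled by long rods is a chain of exactly this kind. The difficulty in the plane is that cracks run in two directions and clusters can be nested inside one another to any depth. We show that only two generations of cracks matter, and that deeper nesting produces defects of very small activity. In higher dimensions the lower bound rests on an explicit packing of loops of rods.

Several further ingredients are borrowed. The nesting is described with the tree-valued height function of C.~and R.~Kenyon \cite{KK92}, which builds on \cite{CL90,Thu90}. The use of a sublattice of spacing $k$ for bookkeeping goes back to \cite{GP79}, and our planar lower bound is a strip estimate in the spirit of \cite{DR21}. The loops are long versions of the move known for domino tilings as the trit \cite{FKMS22}. Our packing of loops extends a known construction for tripods and $2$-increasing triples \cite{Ste95,Loh15,GL21}.

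Section~\ref{sec:results} contains the definitions and theorems, and Section~\ref{sec:heur} an informal derivation. Dimensions $d\geq4$ are treated in Section~\ref{sec:loops}. Section~\ref{sec:bricks} studies an effective planar model, Section~\ref{sec:reduction} compares tilings with it, and Section~\ref{sec:plane} completes the proofs in the plane.

\section{Model and main results}\label{sec:results}

\subsection{Model}
Let $k\geq2$. A \emph{rod} is a set $\{s,s+e_i,\dots,s+(k-1)e_i\}\subset\Z^d$, where $e_1,\dots,e_d$ are the unit vectors. A \emph{tiling} of a set is a partition into rods. We identify a site $s$ with the cube $s+[0,1]^d$. Let $Z_n$ be the number of tilings of $\Lambda_n=\{0,\dots,nk-1\}^d$, and put
\[
 S_d(k)=\lim_{n\to\infty}\frac{\log Z_n}{(nk)^d}.
\]
Let $Q$ be a box whose sides are multiples of $k$, and let $Z(Q)$ be its number of tilings. We can pack $\Lambda_n$ with copies of $Q$ and tile the remainder in a fixed way. This shows that the limit exists and that
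\begin{equation}\label{eq:super}
 S_d(k)\geq |Q|^{-1}\log Z(Q).
\end{equation}
A tiling can be built by repeatedly choosing the direction of the rod that starts at the lexicographically first uncovered site. Hence $S_d(k)\leq k^{-1}\log d$.

In the plane, a \emph{square} is a $k\times k$ block of $k$ parallel rods. A \emph{row brick of length $m\geq 1$} is a tiled rectangle of width $mk$ and height $k$ that consists of $k$ vertical rods and $m-1$ squares of horizontal rods, with a vertical rod at each of its two ends. \emph{Column bricks} are obtained by exchanging the axes. Distributing the squares among the $k-1$ spaces between the vertical rods, we see that a given rectangle carries
\begin{equation}\label{eq:Am}
 A_m=\binom{k+m-3}{m-1}
\end{equation}
different row bricks.

\subsection{Results}
The first theorem disproves \eqref{eq:conj}.

\begin{theorem}[Entropy in dimension $d\geq4$]\label{thm:high}
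For every $d\geq4$ there is $c_d>0$ such that, for all $k\geq2$,
\[
 c_d\,k^{-1-\frac1{d-2}}\leq S_d(k)\leq k^{-1}\log d.
\]
In particular $k^2S_d(k)/\log k\to\infty$ as $k\to\infty$.
\end{theorem}

The proof is in Section~\ref{sec:loops}. For the planar results we abbreviate
\[
 L=\log\log k .
\]

\begin{theorem}[Entropy in the plane]\label{thm:plane}
For all sufficiently large $k$,
\[
 \frac{k}{L+\log L}\leq \exp\bigl(k^2S_2(k)\bigr)\leq\frac{k}{L-3\log L}.
\]
Consequently $k^2S_2(k)=\log k-\log\log\log k+o(1)$.
\end{theorem}

Let $\P_n$ be the uniform distribution on tilings of $\Lambda_n\subset\Z^2$, and let $\sigma_s$ be the direction of the rod that covers $s$.

\begin{theorem}[Typical planar tilings]\label{thm:typical}
There is an absolute constant $C$ such that, for every sufficiently large $k$, there is $c>0$ with the following property. For all large $n$, with $\P_n$-probability at least $1-\e^{-cn^2}$:
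\begin{enumerate}
\item[(a)] The tiling contains disjoint bricks with lengths in $[L-L^{3/4},L+L^{3/4}]$ that cover at least a fraction $1-L^{-1/4}$ of $\Lambda_n$.
\item[(b)] For every $r\in\Z^2$,
\[
 \frac{\#\{s\colon s,\,s+r\in\Lambda_n,\ \sigma_s\neq\sigma_{s+r}\}}{|\Lambda_n|}\leq C\,\frac{1+|r|/k}{L}.
\]
\end{enumerate}
\end{theorem}

Both theorems are proven in Section~\ref{sec:plane}. Part (b) says that, if close-packed long rods are isotropic at all, they are so only at distances much larger than the rod length. Since $L$ grows so slowly, the effect is out of reach of simulations.

\section{Proof ingredients and heuristics}\label{sec:heur}

This section is informal and is not used in the proofs.

\subsection{Cracks at constant pressure}
Give a planar region the weight $\e^{-p}$ per $k^2$ sites. The weighted number of tilings neither grows nor decays exponentially when $p=k^2S_2(k)\approx\log k$. We write $\theta=k\e^{-p}$, so a smaller $\theta$ means a larger entropy.

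In a vertical strip of width $k$, squares of vertical rods alternate with stacks of $g\geq0$ horizontal rods. The squares are the rigid clusters of the chain and the stacks are its cracks. Summed over its thickness, a crack has weight $\sum_g\e^{-pg/k}\approx k/p$. The renewal equation asks that a cluster and a crack together have weight one. This gives $\theta\approx p\approx\log k$.

One does better with clusters that contain cracks of their own. A row brick is a short horizontal chain, with $A_m\approx k^{m-1}/(m-1)!$ states. A crack between two stacked bricks has weight about $k/(mp)$. The activity of a brick together with its crack is therefore
\[
 A_m\,\e^{-mp}\,\frac{k}{mp}\approx\frac{\theta^m}{m!\,p}.
\]
This is largest for $m\approx\theta$, where it equals $\e^\theta/p$ up to powers of $\theta$. Setting it equal to one gives $\theta\approx\log p\approx L$.

\subsection{Effective gas of bricks and defects}
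One might try to gain more by nesting bricks in a third generation of clusters, and so on. However, a long brick inside such a cluster ties together several rows of that cluster. These rows can then move only jointly, and each of them loses a factor of at least $\sqrt k$ in its weight. We treat them as defects. What remains is an ideal gas of bricks, whose positions are fixed by the thickness of the adjacent cracks.

\subsection{Loops}
A closed lattice polygon whose sides have $k$ steps can be tiled by rods in two ways. It thus stores one bit in a bounded number of rods. In the plane such polygons cannot cross and each encloses an area of order $k^2$, so there are few of them. In three or more dimensions they can interlink, and many fit into a box of side $2k$. The space between them is hard to tile, and we spend one dimension on filling it. This is why Theorem~\ref{thm:high} starts at $d=4$.

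\section{Ideal gas of loops}\label{sec:loops}

\subsection{Packing of loops}
Let $D\geq3$. Let $\Gamma\subset\{0,\dots,k\}^D$ be the set of sites of the closed path that starts at $0$ and makes $k$ steps in each of the directions
\[
 e_1,\ e_2,\ \dots,\ e_D,\ -e_1,\ -e_2,\ \dots,\ -e_D
\]
in turn. We number its sides $1,\dots,2D$. On side $i\leq D$, the coordinates before the $i$-th equal $k$ and those after it equal $0$. On side $D+i$ these values are exchanged. It follows that
\begin{equation}\label{eq:far}
 \text{on two non-consecutive sides, some coordinate is constantly $0$ and $k$, respectively.}
\end{equation}
Indeed, for sides $i<j\leq D$, or $D+i$ and $D+j$, take a coordinate strictly between $i$ and $j$. For sides $i$ and $D+j$, take a coordinate that is smaller or larger than both $i$ and $j$. One exists unless $\{i,j\}=\{1,D\}$, and then the sides are consecutive.

So the path is self-avoiding. It has two different tilings: remove the last site from every side, or remove the first site from every side.

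Call $\Sigma\subset\{0,\dots,k-1\}^D$ \emph{admissible} if any two distinct points $s,s'\in\Sigma$ satisfy the following.
\begin{itemize}
\item If they agree outside the coordinates $i,i+1$, where $i<D$, then $(s_i-s_i')(s_{i+1}-s'_{i+1})<0$.
\item If they agree outside the coordinates $1,D$, then $(s_1-s_1')(s_D-s'_D)>0$.
\end{itemize}

\begin{lemma}\label{lem:disjoint}
If $\Sigma$ is admissible, then the loops $s+\Gamma$, $s\in\Sigma$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Suppose $s+\Gamma$ meets $s'+\Gamma$ with $s\neq s'$. Then $s-s'$ is a difference of two points of $\Gamma$. Its coordinates are smaller than $k$ in absolute value, so by \eqref{eq:far} the two points lie on a pair of consecutive sides. Thus $\pm(s-s')$ equals $\alpha e_i+\alpha'e_{i+1}$ for some $i<D$, or $\alpha e_D-\alpha'e_1$, with $\alpha,\alpha'\geq0$. Admissibility excludes both.
\end{proof}

A hyperplane cannot satisfy the sign conditions, because their product around the cycle $1,2,\dots,D,1$ is wrong. We circumvent this by reversing one digit at a time.

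\begin{lemma}\label{lem:digits}
There is an admissible set with $|\Sigma|\geq D^{-D}\lfloor k^{1/(D-1)}\rfloor^{D(D-2)}$.
\end{lemma}

\begin{proof}
Put $b=\lfloor k^{1/(D-1)}\rfloor$. Consider arrays $(a_{ij})$, indexed by pairs $i\neq j$ in $\{1,\dots,D\}$, with entries in $\{0,\dots,b-1\}$. There are $b^{D(D-1)}$ arrays, and their vector of column sums $(\sum_{i\neq j}a_{ij})_j$ takes at most $(Db)^D$ values. So some family of at least $D^{-D}b^{D(D-2)}$ arrays has common column sums.

Map each array of this family to the point $s$ whose coordinate $s_i$ has the base-$b$ digits
\[
 b-1-a_{i1},\ \dots,\ b-1-a_{i,i-1},\ a_{i,i+1},\ \dots,\ a_{iD},
\]
listed from the most significant to the least. The map is injective, and $0\leq s_i<b^{D-1}\leq k$. Let $\Sigma$ be its image.

Suppose two distinct points of $\Sigma$ agree outside the coordinates $i<i'$. Their arrays agree outside the rows $i,i'$. Since the column sums are equal, the arrays also agree in the columns $i$ and $i'$. In any other column, the changes in rows $i$ and $i'$ are opposite. Let $j\notin\{i,i'\}$ be the first column with a change. It determines the sign of the change of both $s_i$ and $s_{i'}$.

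If $i'=i+1$, then the digit from column $j$ is reversed in both rows or in neither, so $s_i$ and $s_{i'}$ change in opposite directions. If $(i,i')=(1,D)$, then it is reversed in row $D$ and not in row $1$, so they change in the same direction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}
The upper bound was noted after \eqref{eq:super}. For the lower bound take $D=d-1$ and an admissible set $\Sigma$. Let $U=\bigcup_{s\in\Sigma}(s+\Gamma)$, a subset of $V=\{0,\dots,2k-1\}^D$. We tile the box $Q=V\times\{0,\dots,k-1\}$ as follows. Above each site of $V\setminus U$ we put one rod in direction $e_d$. In each of the $k$ layers $U\times\{z\}$ we choose one of the two tilings of each loop, which is possible by Lemma~\ref{lem:disjoint}. This gives $2^{k|\Sigma|}$ different tilings of $Q$, and \eqref{eq:super} yields
\begin{equation}\label{eq:loopbound}
 S_d(k)\geq \frac{|\Sigma|\log2}{(2k)^{D}}.
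\end{equation}
Since $D(D-2)=(D-1)^2-1$, Lemma~\ref{lem:digits} provides a set with $|\Sigma|\geq c\,k^{D-1-1/(D-1)}$, where $c>0$ depends only on $D$. The theorem follows. \qed

\begin{remark}
Let $d=4$ and reflect the second coordinate. Then admissibility says that two triples which agree in one coordinate are strictly ordered in the same way in the other two. This is the condition of Stein's tripod packing problem \cite{Ste95}. Gowers and Long \cite{GL21} constructed such sets in $\{1,\dots,k\}^3$ with at least $c\,k^{1.546}$ elements. So \eqref{eq:loopbound} improves the bound $S_4(k)\geq c\,k^{-3/2}$ to $S_4(k)\geq c\,k^{-1.454}$.
\end{remark}

\section{Ideal gas of bricks}\label{sec:bricks}

From now on $d=2$. By \eqref{eq:Am}, the generating function of bricks is
\[
 F(\xi)=\sum_{m\geq1}A_m\xi^m=\xi(1-\xi)^{-(k-1)},\qquad 0<\xi<1 .
\]
In particular, for large $k$,
\begin{equation}\label{eq:F}
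 kF(\theta/k)\leq2\theta\e^\theta\qquad(0<\theta\leq3L).
\end{equation}

\subsection{Renewal bound}

\begin{lemma}\label{lem:lower}
For large $k$ we have $\exp(k^2S_2(k))\geq k/(L+\log L)$.
\end{lemma}

\begin{proof}
Fix $m$ and fill a vertical strip of width $mk$ from the bottom. At each step add either a row of $m$ horizontal rods or one of the $A_m$ row bricks of length $m$. Different sequences give different tilings. By the renewal theorem \cite[Chapter~XIII]{Fel68}, the number of sequences of total height $j$ is asymptotic to a positive constant times $\tau^{-j}$, where $\tau\in(0,1)$ solves $\tau+A_m\tau^k=1$. Taking $j\in k\Z$ in \eqref{eq:super} gives $k^2S_2(k)\geq\frac km\log(1/\tau)$.

Let $\theta=L+\log L$, $\xi=\theta/k$ and $m=\lfloor\theta\rfloor$. It suffices to show that $\tau\leq\xi^{m/k}$, which is equivalent to $A_m\xi^m\geq1-\xi^{m/k}$. The right side is at most $\frac mk\log k$. For large $k$, Stirling's bound $m!\leq \e\sqrt m\,(m/\e)^m$ shows that the left side is at least
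\[
 \frac{(k-1)^{m-1}}{(m-1)!}\,\frac{\theta^m}{k^m}\geq\frac m{2k}\,\frac{\theta^m}{m!}\geq\frac m{2k}\,\frac{\e^{\theta-2}}{\sqrt\theta}=\frac mk\log k\cdot\frac{L}{2\e^2\sqrt\theta}.
\]
The last factor tends to infinity.
\end{proof}

\subsection{Patterns}
The \emph{marks} are the $n^2$ sites of $\Lambda_n\cap k\Z^2$. They form an $n\times n$ array, and every $k\times k$ block of sites in $\Lambda_n$ contains exactly one of them. A \emph{pattern} $\pi$ is a partition of this array into \emph{pieces} of three kinds: single \emph{defect marks}, horizontal segments and vertical segments. Segments may have any length $m\geq1$, and a segment of length one is also declared horizontal or vertical. We write $u(\pi)$ for the number of defect marks and $|B|$ for the length of a segment $B$.

\begin{lemma}\label{lem:kraft}
If $q,w_1,w_2,\ldots\geq0$ and $q+2\sum_mw_m\leq1$, then
\[
 \sum_\pi q^{u(\pi)}\prod_{B\in\pi}w_{|B|}\leq1,
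\]
where the product is over the segments of $\pi$.
\end{lemma}

\begin{proof}
Draw pieces independently: a defect mark with probability $q$, and a horizontal or a vertical segment of length $m$ with probability $w_m$ each. Place each piece with its left or lower end on the lexicographically first uncovered mark. Stop when the array is covered, when a piece does not fit, or when no piece is drawn. The term belonging to $\pi$ is the probability of ending with $\pi$.
\end{proof}

\section{Reduction to the effective model}\label{sec:reduction}

We now attach a pattern to every tiling of $\Lambda_n$ and bound the number of tilings with a given pattern.

\subsection{Height function}
We recall the construction of \cite{KK92} in the form needed here. Let $G=\langle\gx,\gy\mid\gx^k=\gy^k=1\rangle$. Fix a tiling, and call a unit segment of the lattice an \emph{edge} if it lies on the boundary of a rod. There is a unique map $h$ from the lattice points of $[0,nk]^2$ to $G$ with $h(0)=1$ and
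\[
 h(z+e_1)=h(z)\gx,\qquad h(z+e_2)=h(z)\gy
\]
along edges. It exists because the box is simply connected and the word read around any rod is trivial in $G$.

Let $\T$ be the graph whose vertices are the cosets $g\langle\gy\rangle$ and $g\langle\gx\rangle$, where $g\langle\gy\rangle$ is adjacent to $g\langle\gx\rangle$ for each $g\in G$. Since $G$ is a free product, $\T$ is a $k$-regular tree \cite[Section~I.4]{Ser80}. We root it at $o=\langle\gy\rangle$. Then the cosets of $\langle\gy\rangle$ have even depth and those of $\langle\gx\rangle$ have odd depth.

The \emph{offset} of $g\langle\gy\rangle$ is the total exponent of $\gx$ in $g$, taken modulo $k$. The offset of $g\langle\gx\rangle$ is the total exponent of $\gy$ modulo $k$. The $k$ neighbors of any vertex have $k$ different offsets.

A vertical edge with an endpoint $z$ receives the \emph{label} $h(z)\langle\gy\rangle$, and a horizontal one receives $h(z)\langle\gx\rangle$. The two short sides of a rod have the same label, which we call the label of the rod. So horizontal rods have even labels and vertical rods have odd labels. The following facts are immediate from the definitions.
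\begin{itemize}
\item[(L1)] The offset of the label of a vertical edge is its abscissa modulo $k$. For a horizontal edge it is its ordinate modulo $k$.
\item[(L2)] The edges on one long side of a rod share a label, and this label is adjacent to that of the rod.
\item[(L3)] The vertical sides of the box have label $o$. The horizontal sides have label $o'=\langle\gx\rangle$, a child of $o$.
\end{itemize}

\subsection{Frames, bricks and defects}
Let $v\neq o$ be a vertex with parent $w$. Let $\T_v$ consist of $v$ and its descendants, and let $R_v$ be the union of the rods with labels in $\T_v$. One of $v,w$ is even and the other is odd. Call their offsets $a$ and $b$, respectively. The \emph{grid of $v$} consists of the vertical lines with abscissa $\equiv a$ and the horizontal lines with ordinate $\equiv b$ modulo $k$. A \emph{cell of $v$} is a $k\times k$ block of this grid that lies in $R_v$.

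\begin{lemma}\label{lem:frames}
The set $R_v$ is the union of the cells of $v$. If $v$ is odd, $R_v$ is partitioned into rectangles, each made of some number $m\geq1$ of consecutive cells in a row. Such a rectangle is the union of $m-1$ cells of children of $v$ and exactly $k$ rods with label $v$, two of which lie at its ends. If $v$ is even, the same holds with columns in place of rows.
\end{lemma}

\begin{proof}
Consider an edge on the boundary of $R_v$. By (L2) its label is equal or adjacent to the label of each rod it borders. If the edge is inside the box, one of these labels is in $\T_v$ and the other is not. If it is on the boundary of the box, then by (L3) its own label is $v$ or lies outside $\T_v$. The only bond of $\T$ that leaves $\T_v$ joins $v$ to $w$. So in both cases the edge has label $v$ or $w$. By (L1) it lies on the grid of $v$, which proves the first claim.

Let $v$ be odd. Follow a row of sites from left to right, and record the labels of the edges and rods that are crossed. This is a walk on $\T$ from $o$ to $o$, with pauses allowed. It visits $v$ exactly when it crosses a vertical rod with label $v$. By (L1) and (L2), if it arrives from the neighbor of $v$ with offset $i$, it leaves to the neighbor with offset $i+1$. As $\T$ is a tree, it can return to $v$ only from the neighbor to which it left.

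Every excursion into $\T_v$ comes from $w$. It therefore begins with a rod labeled $v$ and ends immediately after the $k$-th such rod. Both of its ends have abscissa $\equiv a$. The rods labeled $v$ have their short sides on the grid of $v$. Hence the $k$ rows of sites in one row of the grid meet the same such rods, and have the same excursions. These excursions form the required rectangles.

The rest of each rectangle is covered by cells of children of $v$. The grid of a child has the same horizontal lines as the grid of $v$, and a cell of a child contains no rod labeled $v$. So such a cell lies within a single rectangle. Comparing areas shows that there are $m-1$ of them.

For even $v$ we use columns of sites. The walk then starts and ends at $o'\notin\T_v$, and the argument is the same.
\end{proof}

We call these rectangles \emph{frames}: \emph{row frames} for odd $v$, and \emph{column frames} for even $v$. The number $m$ is the \emph{length} of the frame. Its \emph{label}, \emph{depth} and \emph{offset} are those of $v$. Its \emph{own rods} are the $k$ rods labeled $v$, and its \emph{child cells} are the cells of children of $v$ that it contains. Its \emph{trace} is the set of its $m$ marks, a horizontal or vertical segment of the array.

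We also regard the $n$ strips $[ik,(i+1)k]\times[0,nk]$ as column frames with label $o$, depth $0$ and offset $0$. They too are unions of own rods and child cells, though the number of own rods is arbitrary. With this convention:
\begin{itemize}
\item Every cell of a frame of depth $j\geq1$ is a child cell of exactly one frame of depth $j-1$.
\item A site whose rod has a label of depth $j$ lies in exactly one frame of each depth $0,\dots,j$, and in no other frame.
\item The rectangle of a frame of positive depth is determined by its trace, its offset and the offset of its parent label.
\end{itemize}

A frame of length one is a square. We call a frame of positive depth \emph{simple} if each of its child cells is, by itself, a frame of length one. A simple frame is a brick. We call it a \emph{free brick} unless it is a child cell of another simple frame. All frames that are not simple, including the $n$ strips, are called \emph{defects}.

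\begin{lemma}\label{lem:defects}\leavevmode
\begin{enumerate}
\item[(a)] If a site lies in a defect or a free brick, then all frames of smaller depth that contain it are defects. Each child cell of a defect belongs to a defect or a free brick of the next depth.
\item[(b)] The free bricks are disjoint, and their complement is the union of the own rods of the defects.
\item[(c)] For every row defect there is another defect with the same label such that their traces contain vertically adjacent marks. The same holds for column defects of positive depth, with horizontally adjacent marks.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B$ be a defect or a free brick of depth $j\geq1$. If $B$ has length at least two, no simple frame has a cell of $B$ as a child cell. If $B$ has length one, it is simple and hence free, and the same holds by definition. So the cells of $B$ lie in defects of depth $j-1$, and the first claim follows by induction. For the second, note that a simple frame with a cell that is a child cell of a defect is free.

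(b) List the frames that contain a given site in order of depth. If all are defects, the site lies on an own rod of the last one and in no free brick. Otherwise the first frame that is not a defect is a free brick. By (a), no later frame is a defect or a free brick.

(c) A row defect has a child cell that belongs to a column frame of length at least two. A neighboring cell of that column frame is a child cell of a row frame with the same label as the defect. This row frame lies in the adjacent row and is not simple. The marks of the two cells are vertically adjacent. Column defects are treated in the same way.
\end{proof}

\subsection{Effective activities}
The \emph{pattern of a tiling} has the traces of the free bricks as its segments, and all other marks as defect marks. Let $u$ be the number of defect marks. The complement of the free bricks has $uk^2$ sites. By Lemma~\ref{lem:defects}(b),
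\begin{equation}\label{eq:ku}
 \text{the defects have $ku$ own rods in total, and at most $u$ defects have positive depth.}
\end{equation}
The next proposition is the main estimate in the plane. It says that a defect mark carries only $k^{7/8}$ states, and that the position of a free brick carries only about $k/\log k$.

\begin{prop}\label{prop:code}
Let $\eta=k^{-1/16}<1/5$ and $\zeta=k^{-1/(4k)}$. The number of tilings with pattern $\pi$ is at most
\[
 (1-5\eta)^{-2n^2-1}\,k^{7u(\pi)/8}\prod_{B\in\pi}\frac{A_{|B|}}{1-\zeta}.
\]
\end{prop}

\begin{proof}
We encode a tiling with pattern $\pi$ by four items. The \emph{first} mark or cell of a frame is its leftmost one for a row frame, and its lowest one for a column frame.

\smallskip
\emph{Item 1: a word in dots and brackets.} Go along each row of marks. Write a dot at every mark, an opening bracket at the left end of every row defect met, and a closing bracket at its right end. These defects are nested or disjoint, since they are excursions into subtrees. Do the same along each column of marks for the column defects of positive depth. Concatenate the $2n$ words.

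Decorate each opening bracket with two bits. They refer to the two marks next to the first mark of the defect, in the direction perpendicular to its trace. A bit is set if that mark lies in a defect with the same label, and we then say that the two defects are \emph{linked}.

Take two defects as in Lemma~\ref{lem:defects}(c). The first mark of the one that starts later is adjacent to a mark of the other, so they are linked. Thus the link graph on the defects of positive depth has no isolated vertices. By \eqref{eq:ku} it has at most $u/2$ components.

\smallskip
\emph{Item 2: the common offset of each component of the link graph.}

\smallskip
\emph{Item 3: the crack next to each free brick.} Let $B$ be a free row brick. Its first cell is a child cell of a column defect $B^*$. Let $g(B)\geq0$ be the number of own rods of $B^*$ between this cell and the next child cell of $B^*$ below it, or the bottom of $B^*$ if there is none. For free column bricks, exchange the axes. Different free bricks count different rods, so \eqref{eq:ku} gives
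\begin{equation}\label{eq:gaps}
 \sum_Bg(B)\leq ku.
\end{equation}

\emph{Item 4: the internal state of each free brick}, one of $A_{|B|}$.

\smallskip
We check that $\pi$ and these items determine the tiling. Every frame contains a mark, so the word can be cut back into its rows and columns. Matching brackets then gives the traces of all defects. By Lemma~\ref{lem:defects}(a), a defect of positive depth that is enclosed by exactly $i$ other pairs of brackets has depth $2i+1$ if it is a row frame, and $2i+2$ if it is a column frame. The depth of a free brick is the number of defects that contain its first mark. A mark lies in at most one frame of a given depth, so the bits determine the link graph. Item 2 now gives the offsets of all defects.

Next we find the offsets of the free row bricks, by induction on the row of marks from the bottom up. Let $B$ have depth $j$, and let $B^*$ be the defect of depth $j-1$ that contains its first mark. By Lemma~\ref{lem:defects}(a), the child cells of $B^*$ correspond to those marks in its trace that lie in a defect or a free brick of depth $j$. These marks are known.

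If one of them is below the first mark of $B$, let $b'$ be the offset of the frame of depth $j$ at the highest such mark. This is known, by Item 2 or by induction, and it is the ordinate modulo $k$ of the top of the corresponding cell. If there is none, let $b'$ be the ordinate modulo $k$ of the bottom of $B^*$. This is $0$ if $j=1$, and otherwise it is the offset of the defect of depth $j-2$ at the first mark of $B$. In both cases $B$ has offset $b'+g(B)$. Free column bricks are handled symmetrically.

We now know the rectangles of all defects and free bricks. Inside the free bricks, Item 4 gives the tiling. Any other site lies on an own rod of the deepest defect that contains it, and the parity of the depth gives the direction of that rod. The directions at all sites determine the tiling.

\smallskip
It remains to count, with $u=u(\pi)$. The word in Item 1 has $2n^2$ dots and at most $2u$ other letters, which are of five kinds. If each other letter has weight $\eta$, the total weight of all words with $2n^2$ dots is $(1-5\eta)^{-2n^2-1}$. So there are at most
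\[
 \eta^{-2u}(1-5\eta)^{-2n^2-1}=k^{u/8}(1-5\eta)^{-2n^2-1}
\]
choices for Item 1. Given Item 1, there are at most $k^{u/2}$ choices for Item 2. For Item 3 we pass to the constant-pressure ensemble. By \eqref{eq:gaps} we have $1\leq k^{u/4}\prod_B\zeta^{g(B)}$, and summing freely over the $g(B)$ gives at most $k^{u/4}\prod_B(1-\zeta)^{-1}$ choices. Multiplying these bounds with the number $\prod_BA_{|B|}$ of choices for Item 4 proves the claim.
\end{proof}

\begin{cor}\label{cor:tilt}
Let $k$ be large, and let $0<\theta<k$ and $\alpha,\beta_1,\beta_2,\ldots>0$ satisfy
\begin{equation}\label{eq:cond}
 \alpha\,\theta\,k^{-1/8}+\frac{9k}{\log k}\sum_{m\geq1}\beta_mA_m(\theta/k)^m\leq1.
\end{equation}
Then, with the product running over the free bricks,
\[
 \sum_{\text{tilings of }\Lambda_n}\alpha^{u}\prod_B\beta_{|B|}\leq(k/\theta)^{n^2}\exp\bigl(18\,n^2k^{-1/16}\bigr).
\]
\end{cor}

\begin{proof}
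Put $\xi=\theta/k$. Every pattern satisfies $u+\sum_B|B|=n^2$. Multiply the sum by $\xi^{n^2}$, apply Proposition~\ref{prop:code}, and use Lemma~\ref{lem:kraft} with
\[
 q=\alpha\,\xi\,k^{7/8},\qquad w_m=\frac{\beta_mA_m\xi^m}{1-\zeta}.
\]
For large $k$ we have $2/(1-\zeta)\leq9k/\log k$, so \eqref{eq:cond} implies the hypothesis of the lemma. Finally, $(1-5\eta)^{-2n^2-1}\leq\exp(18n^2\eta)$ for small $\eta$.
\end{proof}

\section{Entropy and typical tilings in the plane}\label{sec:plane}

Throughout this section $k$ is sufficiently large. Recall that $\log k=\e^L$.

\subsection{Proof of Theorem~\ref{thm:plane}}
The lower bound is Lemma~\ref{lem:lower}. For the upper bound take $\theta=L-2\log L$ and $\alpha=\beta_m=1$. By \eqref{eq:F}, the left side of \eqref{eq:cond} is at most $\theta k^{-1/8}+18\theta/L^2$, which tends to zero. Corollary~\ref{cor:tilt} gives
\begin{equation}\label{eq:upper}
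 Z_n^{1/n^2}\leq\frac{k\,\exp(18k^{-1/16})}{L-2\log L}\leq\frac{k}{L-3\log L}.
\end{equation}
Let $n\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:typical}}
By Lemma~\ref{lem:lower}, for all large $n$,
\begin{equation}\label{eq:Zlow}
 Z_n\geq\Bigl(\frac{k}{L+2\log L}\Bigr)^{n^2}.
\end{equation}
We write $\E_n$ for the expectation under $\P_n$.

\smallskip
\emph{Proof of (a).} Put $\delta=L^{-1/4}$ and $\kappa=\delta^2/8$. Call a length $m$ \emph{bad} if $|m-L|>\delta L$. Let $N$ be $u$ plus the total length of the free bricks of bad length. The remaining free bricks are disjoint and cover a fraction $1-N/n^2$ of the box. So it is enough to bound $\P_n(N\geq\delta n^2)$.

Choose $\theta=L-2\log L$ and $\alpha=\e^\kappa$. Let $\beta_m=\e^{\kappa m}$ for bad $m$ and $\beta_m=1$ otherwise, so that $\alpha^u\prod_B\beta_{|B|}=\e^{\kappa N}$. The first term in \eqref{eq:cond} and the terms with $m$ not bad tend to zero as before. For each sign, Chernoff's bound and \eqref{eq:F} give
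\begin{align*}
 k\sum_{\pm(m-L)>\delta L}\e^{\kappa m}A_m(\theta/k)^m
 &\leq\e^{\mp\delta L-\delta^2L}\,kF\bigl(\theta\e^{\kappa\pm\delta}/k\bigr)\\
 &\leq4L\exp\bigl(L(\e^{\kappa\pm\delta}\mp\delta-\delta^2)\bigr)\leq4L\exp\bigl(L-\tfrac14\sqrt L\bigr).
\end{align*}
In the last step we used $\e^{\kappa\pm\delta}\mp\delta-\delta^2=1-\frac38\delta^2+O(\delta^3)$. So the bad lengths also contribute $o(1)$, and \eqref{eq:cond} holds.

Corollary~\ref{cor:tilt}, the second inequality in \eqref{eq:upper}, and \eqref{eq:Zlow} yield
\[
 \E_n\bigl[\e^{\kappa N}\bigr]\leq\Bigl(\frac{L+2\log L}{L-3\log L}\Bigr)^{n^2}\leq\exp\Bigl(\frac{6n^2\log L}{L}\Bigr).
\]
Since $\kappa\delta=L^{-3/4}/8$, Markov's inequality gives $\P_n(N\geq\delta n^2)\leq\exp(-n^2L^{-3/4}/10)$.

\smallskip
\emph{Proof of (b).} Let $t$ be the number of free bricks. Choose $\theta=L/2$ and $\alpha=\beta_m=\e^{L/3}$. By \eqref{eq:F}, the left side of \eqref{eq:cond} is at most $L\e^{L/3}k^{-1/8}+9L\e^{-L/6}$, which tends to zero. Corollary~\ref{cor:tilt} and \eqref{eq:Zlow} give $\E_n[\e^{L(t+u)/3}]\leq3^{n^2}$. Hence
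\begin{equation}\label{eq:few}
 \P_n\bigl(t+u\geq9n^2/L\bigr)\leq(3\e^{-3})^{n^2}\leq\e^{-n^2}.
\end{equation}

Color a mark horizontal, vertical or neutral, according to whether it lies in a free row brick, a free column brick or neither. Call a pair of neighboring marks \emph{mixed} if their colors differ. A mixed pair either contains a defect mark, or consists of an end of a trace and the next mark in the direction of that trace. So there are at most $4u+2t$ mixed pairs.

Call a site \emph{regular} if it lies in a child cell of a free brick. Exactly $k^2(t+u)$ sites are not regular. For a regular site $s$, let $\mu(s)$ be the mark in its cell. Then $\sigma_s$ is the color of $\mu(s)$, and $|\mu(s)-s|_\infty<k$.

Suppose that $s$ and $s+r$ are regular and $\sigma_s\neq\sigma_{s+r}$. Join $\mu(s)$ to $\mu(s+r)$ by a path of marks that runs first horizontally and then vertically. This path contains a mixed pair. The pair lies within distance $2k$ of the broken line from $s$ through $s+r_1e_1$ to $s+r$. A given pair has this property for at most $C'k(k+|r|)$ sites $s$, where $C'$ is an absolute constant. The number of sites counted in (b) is therefore at most
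\[
 2k^2(t+u)+4C'k(k+|r|)(t+u),
\]
simultaneously for all $r$. Dividing by $|\Lambda_n|=n^2k^2$ and using \eqref{eq:few} completes the proof. \qed

\end{document}
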